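\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Exponential families on permutations at all temperatures]{Sampling from exponential families on permutations at all temperatures}
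\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random transposition Metropolis algorithm is shown to mix in $n^2/W$ steps, up to logarithmic factors, for exponential families on $S_n$ given by a Monge cost of range $W$. This determines its mixing time, up to such factors, for the Mallows models with Spearman's footrule, Spearman's rank correlation and every $L^p$ distance, at every temperature. It yields a sampler with running time $n(\log n)^{O(1)}$, and an approximation of the normalizing constant in time $n^2(\log n)^{O(1)}$. The MLE is shown to be asymptotically normal at low temperatures, where the permutation limit is degenerate.
\end{abstract}

\maketitle

\section{Introduction}

Exponential families on permutations go back to the 1957 paper of Mallows (\cite{Ma}), and their use in practice depends on being able to simulate from them. For the uniform distribution, Diaconis and Shahshahani (\cite{DS}) showed in 1981 that random transpositions mix in order $n\log n$ steps. Metropolis algorithms were then analyzed for the Mallows model with Cayley's distance (\cite{DH}) and with Kendall's Tau (\cite{DR,BBHM}). Both of these models are exactly solvable.

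For Spearman's footrule and Spearman's rank correlation the normalizing constant is a permanent. Mukherjee (\cite{Mu}) computed its exponential growth rate and gave consistent estimators, in the high temperature scaling where the permutation has a non degenerate limit on the unit square. Finer asymptotics and limit distributions in that scaling have since been obtained in \cite{Pal,Tr,DLP}. Less is known about simulation. Zhong (\cite{Zh}) proved fast mixing of hit and run algorithms, including the one from \cite{AD} used in \cite{Mu}, in part of the high temperature regime. The same paper records that useful upper bounds for the Metropolis algorithm are open. Other samplers for these models are proposed in \cite{AA,BW}, and the general algorithms for the permanent (\cite{JSV,CGVY}) also apply. The closest earlier result on transposition chains is due to Dyer, Jerrum and M\"uller (\cite{DJM}). Answering a question from \cite{DGH}, they proved polynomial mixing for uniform permutations with monotone restrictions on positions.

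This paper finds the mixing time of the Metropolis algorithm up to logarithmic factors, uniformly in the temperature. The proof also gives decay of correlations, which is used to find the limiting distribution of the MLE outside the scaling of \cite{Mu}.

\subsection{The Metropolis algorithm}

Given a real $n\times n$ cost matrix $H$, consider the p.m.f.
$$\Q_H(\pi)=\frac{1}{Z(H)}\exp\Big\{-\sum_{i=1}^nH(i,\pi(i))\Big\},\qquad \pi\in S_n.$$
The index $i$ will be called a row, and $\pi(i)$ its value or column. Let $\pi^{ik}$ denote $\pi$ with the values in rows $i$ and $k$ swapped. One step of the Metropolis algorithm picks $(i,k)$ uniformly from $\{1,\dots,n\}^2$. If $i<k$ it moves to $\pi^{ik}$ with probability
$$c_{ik}(\pi):=\min\{1,\Q_H(\pi^{ik})/\Q_H(\pi)\},$$
and in all other cases it stays at $\pi$. Its transition matrix is $P=I+n^{-2}\cL$, where
$$\cL g:=\sum_{i<k}c_{ik}\nabla_{ik}g,\qquad \nabla_{ik}g(\pi):=g(\pi^{ik})-g(\pi).$$
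The mixing time $\tmix$ is the first time at which the chain is within total variation distance $1/4$ of $\Q_H$ from every starting point. Also set $\cE(g):=-\E[g\cL g]$ and $\Ent(h):=\E[h\log h]-\E h\log\E h$, with expectations under $\Q_H$.

\subsection{Some common choices of cost}

For $i<k$ and $j<l$ let
$$\Gamma(i,k;j,l):=H(i,l)+H(k,j)-H(i,j)-H(k,l).$$
The matrix $H$ is called \emph{Monge} if $\Gamma\ge0$, that is, if sorting two values never increases the cost. Since $\Gamma$ is an additive function of the rectangle $[i,k]\times[j,l]$, it is then monotone under inclusion. Two examples are the following.

\begin{enumerate}[(a)]
\item The Mallows model with $L^p$ distance has $H(i,j)=\beta|i-j|^p$, where $p\ge1$ and $\beta\ge0$ is the inverse temperature. Spearman's footrule is $p=1$, and Spearman's rank correlation is $p=2$.
\item The model $\Q_{n,f,\theta}$ of \cite{Mu} has $H(i,j)=-\theta f(i/n,j/n)$. It is Monge for $\theta\ge0$ if $f$ is supermodular, which for smooth $f$ means $\partial_x\partial_yf\ge0$.
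\end{enumerate}

The scaling of \cite{Mu} keeps $\theta$ fixed, which in (a) amounts to $\beta=\theta/n^p$. For larger $\beta$ the permutation concentrates on a band of width about $\beta^{-1/p}$ around the diagonal (see \cite{FM}). The following definition isolates this scale. Throughout, $\Lambda:=\lceil\log n\rceil$.

\begin{defn}\label{def:range}
Fix an integer $K\ge1$. The matrix $H$ has \emph{range} $W\in\{1,\dots,n\}$ if the following hold.
\begin{enumerate}[(i)]
\item For all $i<k$ and $j<l$, with $U:=\max(l-i,k-j)$,
$$0\le\Gamma(i,k;j,l)\le\frac{k-i}{W}\Big[K\Lambda\Big(1+\frac UW\Big)\Big]^K.$$
\item Either $W=n$, or $\Gamma(i,i+t;i,i+t)\ge K^{-1}(t/W)^K$ whenever $1\le t\le W$ and $i+t\le n$.
\end{enumerate}
\end{defn}

\subsection{Statement of main results}

The main theorem says that the range alone determines the mixing time.

\begin{thm}\label{main}
If $n\ge2$ and $H$ has range $W$, then the following hold.
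\begin{enumerate}[(a)]
\item There is a constant $C=C(K)$ such that
$$\frac{n^2}{CW}\le \tmix\le C\Lambda^C\,\frac{n^2}{W}.$$
\item For every $A>0$ there is a constant $C=C(K,A)$ such that a permutation with law within total variation distance $Cn^{-A}$ of $\Q_H$ can be generated using, on average, at most $Cn\Lambda^C$ Metropolis updates.
\end{enumerate}
\end{thm}

The sampler in part (b) is the same chain started at the identity, with proposals between distant rows skipped.

\begin{cor}\label{cor:mallows}
Fix $p\ge1$, and consider the Mallows model with $L^p$ distance for any $\beta\ge0$. The constants below do not depend on $n$ or $\beta$.
\begin{enumerate}[(a)]
\item Both conclusions of Theorem \ref{main} hold with $W=\min\{n,\lceil\beta^{-1/p}\rceil\}$.
\item For $n$ large and $1/n\le\epsilon\le1/2$, the normalizing constant can be estimated within a factor $e^{\pm\epsilon}$, with probability at least $2/3$, using on average at most $C\epsilon^{-2}n^2\Lambda^C$ updates.
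\end{enumerate}
\end{cor}

The central step is a logarithmic Sobolev inequality whose constant is polynomial in the inverse temperature. It does not need condition (ii).

\begin{thm}\label{lsi}
Let $H$ be an $m\times m$ matrix with $0\le\Gamma(i,k;j,l)\le\theta(k-i)/m$, where $\theta\ge1$. Then for all $g:S_m\to\mathbb R$,
$$\Ent(g^2)\le C\,\frac{\theta^{10}(\theta+\log m)}{m}\,\cE(g),$$
where $C$ is an absolute constant.
\end{thm}

\begin{remark}
For fixed $\theta$ the order $(\log m)/m$ is the one found by Lee and Yau (\cite{LY}) for the uniform distribution, so it cannot be improved. By \eqref{eq:decay} below, the Metropolis algorithm for $\Q_{n,f,\theta}$ therefore mixes in $O(n\log^2n)$ steps for every Lipschitz supermodular $f$ and every fixed $\theta\in\mathbb R$. For $\theta<0$ one first reverses the order of the columns.
\end{remark}

Mukherjee (\cite{Mu}) asked for the limiting distributions of the sufficient statistic and of the estimators. The next theorem gives those of the sufficient statistic and the MLE from a single observed permutation, at temperatures ranging from just below that scaling down to fixed $\beta$.

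\begin{thm}\label{clt}
Fix $p\ge1$ and $\beta_0>0$. There is a constant $C$ such that the following holds. Let $\pi$ be drawn from the Mallows model with $L^p$ distance, where $\beta=\beta_n$ satisfies $\Lambda^Cn^{-p}\le\beta\le\beta_0$. Set $T:=\sum_i|\pi(i)-i|^p$ and $\sigma^2:=\Var(T)$, and let $\hat\beta$ be the MLE. Then $\beta^2\sigma^2\ge n/C$ for large $n$, and
$$\frac{T-\E T}{\sigma}\stackrel{d}{\rightarrow}N(0,1),\qquad \sigma(\hat\beta-\beta)\stackrel{d}{\rightarrow}N(0,1).$$
\end{thm}

No attempt is made to optimize the powers of $\Lambda$. It is natural to expect that $\tmix$ has order $(n^2/W)\log n$ for the Mallows models, with cutoff. This is not proved here.

\subsection{Main contributions}

The first new ingredient is a second order inequality valid for every Monge cost (Theorem \ref{bochner}). Squaring the generator is the Bochner method of \cite{BCDP}, and its reduction to three particles appears in \cite{Ca}. In the present models the three particle terms can be negative. It is shown that they are nevertheless dominated by a discrete divergence and curl of the \emph{absolute} gradient.

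The second is a passage from this inequality to a logarithmic Sobolev inequality, by regarding the gradient of an extremal function as a function on a smaller symmetric group. The use of extremal functions together with curvature goes back to Rothaus (\cite{Ro}), and appears for Markov chains in \cite{SY}. A logarithmic Sobolev inequality is obtained from a different spectral hypothesis in \cite{MY}. The remaining steps, from a spectral gap to decay of correlations and then to a global inequality, follow the scheme of \cite{SZ,Ce} for spin systems. They require a bound on displacements along the chain, which is proved here.

\subsection{Outline}

Section \ref{sec:eg} specializes Theorem \ref{main} to the Mallows models. Appendix \ref{appen:1} states the second order inequality and derives Theorems \ref{lsi}, \ref{main} and \ref{clt} from it. Appendix \ref{appen:2} proves the inequality.

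\section{An example: Mallows models with $L^p$ distance}\label{sec:eg}

Up to logarithmic factors, Corollary \ref{cor:mallows} gives the following mixing times.
\begin{center}
\begin{tabular}{l|ccc}
 & $\beta\le n^{-p}$ & $n^{-p}\le\beta\le1$ & $\beta\ge1$\\ \hline
Footrule ($p=1$) & $n$ & $n^2\beta$ & $n^2$\\
Rank correlation ($p=2$) & $n$ & $n^2\sqrt\beta$ & $n^2$
\end{tabular}
\end{center}

\begin{proof}[Proof of Corollary \ref{cor:mallows}]
(a) Convexity of $|u|^p$ and the mean value theorem give
$$0\le\Gamma(i,k;j,l)\le2p\beta(k-i)U^{p-1},\qquad \Gamma(i,i+t;i,i+t)=2\beta t^p.$$
If $\beta\le\Lambda^2$, then $\beta W^p\le2^p\Lambda^2$, and $\beta W^p\ge1$ unless $W=n$. Thus $H$ has range $W$ for some $K=K(p)$, and Theorem \ref{main} applies.

Now let $\beta>\Lambda^2$, so that $W=1$. For each $a$ the count $h_a:=\#\{i\le a:\pi(i)>a\}$ decreases by one with probability $h_a^2/n^2$ in each step, and increases by one with probability at most $e^{-2\Lambda^2}$. Its mean after $t$ steps is therefore at most $ne^{-t/n^2}+n^2e^{-2\Lambda^2}$. Only the identity has all $h_a=0$. So both $\Q_H$ and the law of the chain after $n^2\Lambda^2$ steps give the identity mass $1-O(n^{-A})$ for every $A$, which proves both upper bounds. The proof of the lower bound in Theorem \ref{main} uses only $\Gamma\ge0$ and (ii), and so still applies.

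(b) The statistic $\sum_i|\pi(i)-i|^p$ takes values in $\{0\}\cup[1,n^{p+1}]$, and $1\le Z(H)\le n!$. For a Gibbs family with Hamiltonian in $\{0\}\cup[1,R]$ and log ratio of partition functions at most $q$, Kolmogorov (\cite{Ko}) estimates this ratio within a factor $e^{\pm\epsilon}$ from $O(\epsilon^{-2}q\log R)$ samples on average, drawn at parameters in $[0,\beta]$. Take $q=n\log n$ and $R=n^{p+1}$, and draw the samples using part (a) with $A$ large.
\end{proof}

If $f\in C^2([0,1]^2)$ has $\partial_x\partial_yf>0$, then $\Gamma$ for $\Q_{n,f,\theta}$ is within constant factors of $\Gamma$ for $p=2$ and $\beta=\theta/n^2$. Thus Theorem \ref{main} also covers $\Q_{n,f,\theta}$ for all $0\le\theta\le n^2$, with $W=\min\{n,\lceil n/\sqrt\theta\rceil\}$.

\section{Appendix: Proofs of main results}\label{appen:1}

\subsection{The second order inequality}

In this subsection $H$ is any $m\times m$ Monge matrix, $\Q=\Q_H$, and $C$ denotes absolute constants. A pair of rows $i<k$ is \emph{ascending} in $\pi$ if $\pi(i)<\pi(k)$. Given $g:S_m\to\mathbb R$, let $\omega_{ik}:=|\nabla_{ik}g|$ if the pair is ascending, and $\omega_{ik}:=0$ otherwise. Set
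$$\cE_{ik}:=\E[c_{ik}\omega_{ik}^2],\qquad \cE^{(V)}:=\sum_{0<k-i\le V}\cE_{ik},$$
so that $\cE(g)=\cE^{(m)}$. For $i<j<k$ define
$$\dv_i:=\sum_{i'>i}c_{ii'}\omega_{ii'}-\sum_{i'<i}c_{i'i}\omega_{i'i},\qquad \curl_{ijk}:=\omega_{ij}+\omega_{jk}-\omega_{ik}.$$
Let $r_{ijk}(\pi):=\Q(\pi')/\Q(\pi)$, where $\pi'$ is $\pi$ with the values in rows $i,j,k$ put in decreasing order. Finally, set
\begin{align*}
\cS&:=\E\Big[\sum_{i<k}c_{ik}(1-c_{ik})\omega_{ik}^2+\sum_i\dv_i^2+\sum_{i<j<k}r_{ijk}\curl_{ijk}^2\Big],\\
\cD_{ik,i'k'}&:=\E\big[c_{ik}c_{i'k'}(\nabla_{ik}\nabla_{i'k'}g)^2;\ \text{both pairs are ascending}\big].
\end{align*}
Let $\cD$ be the sum of $\cD_{ik,i'k'}$ over all pairs $i<k$ and all pairs $i'<k'$ disjoint from $\{i,k\}$.

\begin{thm}\label{bochner}
For every Monge matrix and every $g$ one has $\E(\cL g)^2\ge\cS+\cD$.
\end{thm}

The next three lemmas bound $\cE(g)$ in terms of $\cS$ and $\cD$.

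\begin{lem}\label{compare}
For integers $V'\ge V\ge1$ one has $\cE^{(V')}\le37(V'/V)^6\cE^{(V)}$.
\end{lem}

\begin{proof}
Fix $i<j<k$ and the values in all other rows, and name the six remaining permutations by their patterns. The three swaps of rows $i,k$ are realized by the paths
$$123,213,231,321;\qquad 213,123,132,312;\qquad 132,123,213,231.$$
These use only swaps of rows $i,j$ or of rows $j,k$. By the Monge property the last permutation of each path is the least likely one on it. The weight of a swap in $\cE$ is the smaller of the probabilities of its two ends, so Cauchy--Schwarz gives $\cE_{ik}\le9(\cE_{ij}+\cE_{jk})$. Take $j=\lfloor(i+k)/2\rfloor$ for $V<k-i\le2V$. Each shorter pair is used at most four times, so $\cE^{(2V)}\le37\cE^{(V)}$. Iterating proves the lemma.
\end{proof}

\begin{lem}\label{adjacent}
Let $M\ge1$ and $0<\gamma\le1$. If $\Gamma(i,i+1;i,i+1)\ge\gamma$ for $M<i<m-M$, then $\cE^{(1)}\le C(M^2+\gamma^{-1})\cS$. In particular, every Monge matrix satisfies
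\begin{align}\label{eq:crude}
\Var(g)\le Cm^8\cE(g).
\end{align}
\end{lem}

\begin{proof}
Write $c=c_{i,i+1}$ and $\omega=\omega_{i,i+1}$. One has
$$c\omega\le\sum_{i'\le i<k}c_{i'k}\omega_{i'k}=\sum_{i'\le i}\dv_{i'}=-\sum_{i'>i}\dv_{i'}.$$
So for each of the at most $2M$ indices outside $(M,m-M)$,
$$c\omega^2\le c(1-c)\omega^2+M\sum_{i'}\dv_{i'}^2.$$

Now let $M<i<m-M$, with $i,i+1$ ascending. If $\pi(i)\le i<\pi(i+1)$, then $1-c\ge\gamma/2$, and the first sum in $\cS$ applies. If $\pi(i)>i$, then some row $k>i+1$ has $\pi(k)\le i$. If $\pi(i+1)\le i$, then some row $k<i$ has $\pi(k)>i$. In the last two cases $i,i+1$ is the only ascending pair among $i,i+1,k$, and the term $r\curl^2$ of this triple equals $c\omega^2$. Summing over $i$ gives the first claim.

Taking $M=m$ and using Lemma \ref{compare} and Theorem \ref{bochner} gives $\cE(g)\le Cm^8\E(\cL g)^2$. Applied to eigenfunctions of $\cL$, this is \eqref{eq:crude}.
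\end{proof}

Call $\pi$ \emph{$V$-flat} if $c_{ik}(\pi)\ge1/2$ and $r_{ijk}(\pi)\ge1/2$ whenever $k-i\le10V$.

\begin{lem}\label{flat}
For every integer $1\le V\le m/10$,
$$\cE^{(V)}\le\frac CV\cS+\frac C{V^2}\cD+Cm^2\|g\|_\infty^2\,\Q(\pi\text{ is not $V$-flat}).$$
\end{lem}

\begin{proof}
Let $\delta:=4\|g\|_\infty^2\Q(\pi\text{ is not $V$-flat})$ and $\cS_{ijk}:=\E[r_{ijk}\curl_{ijk}^2]$.

First consider $V<i<k\le m-V$ with $k-i\le V$, and take $i'\in[i-V,i)$ and $k'\in(k,k+V]$. On the event $B:=\{\pi(i')>\pi(k')\}$ one has $\omega_{i'k'}=0$, and so $\omega_{ik}\le\curl_{i'ik}+\curl_{i'kk'}$. Hence
$$\E[c_{ik}\omega_{ik}^2;B]\le4\cS_{i'ik}+4\cS_{i'kk'}+\delta.$$
If $\pi\notin B$ is $V$-flat, then $\pi^{i'k'}\in B$ has the same $c_{ik}$ as $\pi$, and $\Q(\pi)\le2\Q(\pi)c_{i'k'}(\pi)=2\Q(\pi^{i'k'})$. Comparing $\nabla_{ik}g$ at these two permutations gives
$$\cE_{ik}\le5\,\E[c_{ik}\omega_{ik}^2;B]+4\cD_{ik,i'k'}+\delta.$$
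Average over the $V^2$ choices of $(i',k')$, and sum over $(i,k)$. Each triple receives total weight at most $C/V$, and each term of $\cD$ at most $4/V^2$, as required.

For the pairs with $i\le V$, fix a $V$-flat $\pi$, and set
$$X:=\sum_{i\le V,\ i<k\le2V}\omega_{ik}^2,\qquad \Phi_i:=\sum_{k>i}c_{ik}\omega_{ik}.$$
Average the inequality $\omega_{ik}\le\omega_{ik'}+\curl_{ikk'}$ over the $8V$ rows $k'\in(2V,10V]$, then square and sum. This gives
$$X\le\frac1{4V}\sum_{i\le V}\Phi_i^2+\frac1{2V}\sum_{i<k<k'}r_{ikk'}\curl_{ikk'}^2.$$
Also $\Phi_i\le\dv_i+\sum_{i'<i}\omega_{i'i}$, so $\sum_{i\le V}\Phi_i^2\le2\sum_i\dv_i^2+2VX$. Absorbing the resulting term $X/2$ gives $VX\le\sum\dv^2+\sum r\curl^2$. The pairs with $k>m-V$ are treated symmetrically.
\end{proof}

\subsection{The logarithmic Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{lsi}]
Let $b:=\theta+\log m$. Conditioning on the values in some rows gives the model of a submatrix of $H$, which is again Monge. In any such model a swap changes the probability by a factor of at most $e^\theta$. So every event $\{\pi(i)=j\}$ has probability at least $e^{-b}$, and every permutation has probability at least $e^{-mb}$.

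Set $V:=\lfloor m/(100\theta)\rfloor$. If $V=0$, the theorem follows from \eqref{eq:crude} and the general bound $\Ent(g^2)\le(2-\log\min\Q)\Var(g)$ (\cite[Corollary A.4]{DSC}). So assume $V\ge1$.

Consider a submatrix with at most $V$ rows and as many columns deleted. Rows at distance at most $10V$ in it were at distance at most $11V$ in $H$. Since $e^{-11V\theta/m}>1/2$, all permutations are $V$-flat. Lemmas \ref{compare} and \ref{flat} then give
\begin{align}\label{eq:kappa}
\kappa\,\cE(g)\le\cS+\frac1m\cD,\qquad \kappa:=\frac{m}{C\theta^8}.
\end{align}
Set $\rho:=V\kappa/(12mb)$. Let $F_j$ be the minimum of $\cE(g)-\rho\Ent(g^2)$ over all submatrices with $j$ rows and $j$ columns deleted, and all $g$ with $\E g^2=1$. It suffices to show $F_0\ge0$. This will follow from the claim that
\begin{align}\label{eq:step}
j\le V\text{ and }F_j<0\quad\Longrightarrow\quad F_{j+3}\le F_j-\kappa/2.
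\end{align}
Indeed, if $F_0<0$, then $\lfloor V/3\rfloor+1$ applications of \eqref{eq:step} give some $F_j<-V\kappa/6$. This contradicts the trivial bound $F_j\ge-\rho mb=-V\kappa/12$.

To prove \eqref{eq:step}, take a submatrix of size $m'=m-j$ and a function $g\ge0$ which attain $F_j<0$. The function $g$ is not constant. It is also strictly positive. For if $g$ vanished next to a point where it is positive, raising it to $\epsilon$ would lower $\cE$ by order $\epsilon$, while changing the other terms by $O(\epsilon^2\log(1/\epsilon))$. Hence $g$ satisfies the Euler--Lagrange equation
$$-\cL g=\rho\, g\log g^2+F_jg.$$

Let $\tau$ range over the choices of rows $i<k$, a third row $z$, and values in these three rows for which $i,k$ is not ascending. Let $w_\tau$ be the probability of these values divided by $m'-2$. Write $\E_\tau$, $\Ent_\tau$, $\cE_\tau$ for the model on the remaining rows and columns. Let $g^+$ be the restriction of $g$ to these values, and $g^-$ its restriction with the values in rows $i,k$ swapped. Set $u:=g^+-g^-$ and $\bar g:=\max(g^+,g^-)$. The definitions give
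$$\sum_\tau w_\tau\E_\tau u^2=\cE(g),\qquad \sum_\tau w_\tau\cE_\tau(u)=\frac{m'-4}{m'-2}\,\cD\le\Big(1-\frac1m\Big)\cD.$$

Multiply the Euler--Lagrange equation by $-\cL g$ and sum by parts. The mean value theorem for $x\log x^2$ gives
$$\E(\cL g)^2\le F_j\cE(g)+\rho\sum_\tau w_\tau\E_\tau\big[u^2(2+\log\bar g^2)\big].$$
Any three values have probability at least $e^{-3b}$, so $\E_\tau\bar g^2\le2e^{3b}$. The entropy inequality and the definition of $F_{j+3}$ give
$$\rho\,\E_\tau[u^2\log\bar g^2]\le\rho\Ent_\tau(u^2)+\rho\,\E_\tau u^2\log\E_\tau\bar g^2\le\cE_\tau(u)+\big(\rho(1+3b)-F_{j+3}\big)\E_\tau u^2.$$
Combining the last three displays with Theorem \ref{bochner} yields
$$\cS+\frac1m\cD\le(F_j-F_{j+3}+6\rho b)\,\cE(g).$$
Since $\cE(g)>0$ and $6\rho b\le\kappa/2$, this and \eqref{eq:kappa} prove \eqref{eq:step}.
\end{proof}

\subsection{Displacements along the chain}

From now on $H$ has range $W$, and constants may depend on $K$. The notation $x\lesssim y$ means $x\le C\Lambda^Cy$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, uniformly over the matrices considered, and $\delta_n$ denotes such quantities.

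One may assume that $n$ is large. For bounded $n$ the chain is at the identity after $n$ steps with probability bounded below, so $\tmix$ is bounded. Subtracting functions of $i$ alone and of $j$ alone from $H$ does not change the model. So one may also assume $H(1,\cdot)=H(\cdot,1)=0$, and then $|H|\le n^C$ by (i).

\begin{defn}\label{def:reg}
Let $M$ be an integer with $\Lambda^2W\le M\lesssim W$. A matrix of size $m\le n$ is \emph{$M$-regular} if
\begin{enumerate}[(R1)]
\item $0\le\Gamma(i,k;j,l)\le\frac{k-i}W[K\Lambda(1+(U+M)/W)]^K$;
\item $\Gamma(i,k;j,l)\ge\Lambda^2$ whenever $\min(k,l)-\max(i,j)\ge M$;
\item $\Gamma(i,i+1;i,i+1)\ge1/(KW^K)$ for $M<i<m-M$.
\end{enumerate}
\end{defn}

These conditions are preserved by convex combinations. By additivity of $\Gamma$, the matrix $H$ is $M_0$-regular with $M_0:=K\Lambda^2W$. Write $\|\pi\|:=\max_i|\pi(i)-i|$.

\begin{lem}\label{tails}
Let $\pi_t$ be the chain $I+n^{-2}\cL$ of an $M$-regular matrix, and let $t_1:=\lceil\Lambda^4n^2/M\rceil$. Then $\mathbb P(\|\pi_t\|>\Lambda^6M)$ is negligible for all $t\ge2t_1$, and for all $t\ge0$ if $\pi_0$ is the identity. In particular $\Q(\|\pi\|>\Lambda^6M)$ is negligible.
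\end{lem}

\begin{proof}
Assume $M\le n$, as otherwise there is nothing to prove. Only $\Gamma\ge0$ and (R2) will be used. These are invariant under transposing the matrix, so it suffices to bound $\max_i(\pi(i)-i)$.

For $a\le b$ let $h(a,b):=\#\{i\le a:\pi(i)>b\}$. A swap of a non ascending pair is always accepted, and increases no $h(a,b)$. A swap of an ascending pair of points $(i,j),(k,l)$ of the permutation increases $h(a,b)$ by one if
\begin{align}\label{eq:inc}
i\le a<k,\qquad j\le b<l,
\end{align}
and otherwise leaves it unchanged. Call such a swap \emph{short} if $\min(k,l)-\max(i,j)<M$, and \emph{long} otherwise. Long swaps are accepted with probability at most $e^{-\Lambda^2}$. Rates below refer to $\cL$.

\smallskip
\emph{Step 1: the counts $h=h(a,a)$.} The rate at which $h$ decreases is $h^2$. A short swap increasing $h$ has $\max(i,j)\in(a-M,a]$ and $\min(k,l)\in(a,a+M]$. So $h$ increases at rate at most $4M^2+1\le5M^2$. Let $q:=\Lambda^2\le M$, and let $(h)_q$ denote the falling factorial. Then
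$$\cL(h)_q\le5M^2q\,(h)_{q-1}-qh\,(h)_q\le-M(h)_q+3qM(4M)^q,$$
as one checks separately for $h\ge4M$ and $h<4M$. Thus the mean of $(h)_q$ is at most $1+3q(4M)^q$ for $t\ge t_1$, and for all $t$ if $\pi_0$ is the identity. By Markov's inequality $\mathbb P(h>9M)\le4q2^{-q}$ at these times, which is negligible.

\smallskip
\emph{Step 2: counting short swaps.} Suppose $h(a',a')\le9M$ for all $a'$, and let $L:=b-a\ge L_0:=\Lambda^2M$. The number of short swaps satisfying \eqref{eq:inc} is then at most
\begin{multline}\label{eq:count}
20M\big[h(a,b-2M)+h(a+2M,b)\big]\\
+\sum_s\big[h(a,a+s)h(b-s',b)+h(a,a+s')h(b-s,b)\big].
\end{multline}
Here $s$ ranges over those of $M,2M,4M,\dots$ which are at most $L/4$, and $s':=\lceil(\sqrt L-\sqrt s)^2\rceil\le L-3s$.

To see this, set $x:=\max(i,j)-a$ and $y:=b-\min(k,l)$, so that $x+y>L-M$. The point $(i,j)$ is counted by $h(a,a+z)$ for $0\le z<x$, and $(k,l)$ is counted by $h(b-z,b)$ for $0\le z<y$.

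If $y\le M$, then $(i,j)$ is counted by $h(a,b-2M)$. It has at most $20M$ partners. Indeed, with $a'=\max(i,j)$, at most $2h(a',a')$ of them have $\min(k,l)\le a'$, and at most $2M$ have $\min(k,l)>a'$. The case $x\le M$ is symmetric.

If $x,y>M$, take the largest admissible $s<\min(x,y)$. Either $2s\ge\min(x,y)$, and then $\max(x,y)>L-3s\ge s'$. Or $s>L/8$, and then $\max(x,y)>(L-M)/2\ge s'$. In both cases the swap is counted by the sum in \eqref{eq:count}.

\smallskip
\emph{Step 3: a maximum principle.} Let $\tau$ be the first time that some $h(a,a)$ exceeds $9M$ or a long swap is made. Let $\cI$ range over families of intervals $[a,b]$ of length at least $L_0$, at mutual distances at least $M$. Set
$$|\cI|:=\sum(b-a),\qquad \lambda(\cI):=\sum\sqrt{\frac{b-a}{L_0}},\qquad u_t(\cI):=\E\Big[\prod\frac{h(a,b)}{9M};\ \tau>t\Big].$$
The sums and the product are over $[a,b]\in\cI$, and the counts are taken at $\pi_t$. On $\{\tau>t\}$ every factor is at most one, since $h(a,b)\le h(a,a)$.

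For each $[a,b]\in\cI$, at least $b-a-h(b,b)\ge(b-a)/2$ rows in $(a,b]$ have values at most $b$. Swapping one of them with a point counted by $h(a,b)$ lowers $h(a,b)$ by one. Different intervals give different swaps. So these swaps contribute at most $-|\cI|/2$ times the product to its drift.

By \eqref{eq:inc} and the separation, a short swap increases at most one factor. By \eqref{eq:count}, the resulting drift is bounded by at most $4\Lambda$ products per interval, each with coefficient at most $20M$. Dropping intervals shorter than $L_0$ only increases these products. After this each of them belongs to an admissible family $\cI'$ with $\lambda(\cI')\ge\lambda(\cI)-2$, because $\sqrt s+\sqrt{s'}\ge\sqrt L$ and $\sqrt{L-2M}\ge\sqrt L-\sqrt{L_0}$. The coefficients add up to at most $80|\cI|/\Lambda\le|\cI|/(4e^2)$. Hence
$$u_{t+1}(\cI)\le\Big(1-\frac{|\cI|}{2n^2}\Big)u_t(\cI)+\frac{|\cI|}{4e^2n^2}\max_{\lambda(\cI')\ge\lambda(\cI)-2}u_t(\cI').$$
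The empty family has $u_t\le1$. It follows that $v_t:=\max_{\cI}(u_t(\cI)-e^{-\lambda(\cI)})_+$ satisfies $v_{t+1}\le(1-L_0/(4n^2))v_t$. Taking a single interval of length $\Lambda^6M$ gives
$$\mathbb P\big(\pi_t(a)-a>\Lambda^6M,\ \tau>t\big)\le9M\big(e^{-\Lambda^2}+v_0e^{-L_0t/(4n^2)}\big).$$

For $t\ge2t_1$, apply this to the last $t_1$ steps, using $v_0\le1$. For $t\le2t_1$ and a start at the identity, apply it from time $0$, where $v_0=0$. In both cases Step 1 and a union bound show that the probability of reaching $\tau$ is negligible. Letting $t\to\infty$ gives the claim for $\Q$.
\end{proof}

\subsection{Decay of correlations}

\begin{lem}\label{decay}
Consider an $M$-regular matrix of size $m\ge M_1:=\Lambda^6M$.
\begin{enumerate}[(a)]
\item For every $g$ one has $\Var(g)\lesssim W^{-1}\cE(g)+\delta_n\|g\|_\infty^2$.
\item There is $N\lesssim W$ such that the following holds if $m\ge N$. If $|F|,|G|\le1$, and $F$ and $G$ depend only on the first and the last quarter of the rows respectively, then $\Cov(F,G)$ is negligible.
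\end{enumerate}
\end{lem}

\begin{proof}
(a) A swap of rows more than $2M_1$ apart has $\|\pi\|>M_1$ at one of its two ends. So $\cE(g)\le\cE^{(2M_1)}+\delta_n\|g\|^2_\infty$ by Lemma \ref{tails}.

Let $\Theta:=[K\Lambda(1+3M_1/W)]^K\lesssim1$ and $V:=\lfloor W/(20\Theta)\rfloor$. If $V\ge1$, then by (R1) every $\pi$ with $\|\pi\|\le M_1$ is $V$-flat, and Lemma \ref{flat} applies. If $V=0$, then $W\lesssim1$, and Lemma \ref{adjacent} with (R3) gives $\cE^{(1)}\lesssim\cS$. In both cases Lemma \ref{compare} and Theorem \ref{bochner} give
$$\kappa\,\cE(g)\le\E(\cL g)^2+\delta_n\|g\|_\infty^2\qquad\text{for some }\kappa\text{ with }W/\kappa\lesssim1.$$
Set $g_t:=e^{t\cL}g$. Then $\|g_t\|_\infty\le\|g\|_\infty$ and $\frac d{dt}\cE(g_t)=-2\E(\cL g_t)^2$, so $\cE(g_t)\le e^{-2\kappa t}\cE(g)+\delta_n\|g\|_\infty^2$. With $t_*:=\Lambda^2/\kappa$, inequality \eqref{eq:crude} gives
\begin{align}\label{eq:small}
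\Var(g_{t_*})\le\delta_n\|g\|_\infty^2.
\end{align}
Part (a) now follows from $\Var(g)=\Var(g_{t_*})+2\int_0^{t_*}\cE(g_t)\,dt$.

(b) Run the continuous time chain with generator $\cL$ from equilibrium up to time $t_*$. Use an independent rate one Poisson clock and independent acceptance variables for each pair of rows. Except with negligible probability, no swap between rows more than $2M_1$ apart is accepted, so these clocks can be ignored.

The final values in the first quarter are then the same as if only the clocks inside the first half were used, unless the following happens. There is a sequence of $J:=\lfloor m/(8M_1)\rfloor$ rings at decreasing times, starting in the first quarter, in which consecutive pairs share a row. The expected number of such sequences is at most $m(4M_1t_*)^J/J!$. Since $M_1t_*\lesssim1$, this is negligible when $m\ge N$ for a suitable $N\lesssim W$.

The same holds for the last quarter and the second half. Given the initial state, the two half systems are independent. Hence $|\E[FG]-\E[F_{t_*}G_{t_*}]|\le\delta_n$, and \eqref{eq:small} completes the proof.
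\end{proof}

Return to $H$, and set
$$D:=\Lambda^6M_0,\qquad \Omega:=\{\|\pi\|\le D\}.$$
By Lemma \ref{tails}, $\Q(\Omega^c)$ is negligible. Fix an integer $N$ with $16\Lambda^6D\le N\lesssim W$ for which Lemma \ref{decay}(b) holds with $M=3D$.

Split the rows into an odd number of consecutive intervals $I_1,I_2,\dots$ of length at least $N$, and let $X_s$ be the restriction of $\pi$ to $I_s$. For each dividing point $a$, call the set of columns $(a-D,a+D]$ a \emph{zone}. Let $\Omega'$ be the event that every $\pi(I_s)$ consists of the elements of $I_s$ outside the zones, together with exactly $D$ elements of each adjacent zone. On $\Omega$ the rows up to $a$ use all columns up to $a-D$ and none beyond $a+D$, so $\Omega\subset\Omega'$. Set $\Q':=\Q(\cdot\mid\Omega')$.

\begin{lem}\label{product}
Under $\Q'$, the $X_s$ with $s$ even are conditionally independent given $X_{\mathrm{odd}}:=(X_s)_{s\text{ odd}}$. The law of $X_{\mathrm{odd}}$ has density $1+O(\delta_n)$ with respect to a product measure.
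\end{lem}

\begin{proof}
For an even interval, let $S$ and $T$ be the sets of $D$ columns it uses in its left and right zone. On $\Omega'$ they are determined by $X_{s-1}$ and $X_{s+1}$ respectively, which gives the first claim. Let $H^{S,T}$ be the corresponding submatrix. The p.m.f. of $X_{\mathrm{odd}}$ is proportional to a product of functions of single coordinates, times the product of $Z(H^{S,T})$ over the even intervals. It therefore suffices to show that
\begin{align}\label{eq:ratio}
\log\frac{Z(H^{S,T})\,Z(H^{S',T'})}{Z(H^{S',T})\,Z(H^{S,T'})}
\end{align}
is negligible for all $S,S',T,T'$.

Number the rows of the interval, and shift the columns, so that the rows are $1,\dots,m$. The $j$-th column of $H^{S,T}$ is then within $D$ of column $j$ of $H$, and equals it for $D<j\le m-D$. So $H^{S,T}$ is $3D$-regular. Interpolate linearly between $S$ and $S'$ in the first $D$ columns with parameter $x\in[0,1]$, and between $T$ and $T'$ in the last $D$ columns with parameter $y\in[0,1]$. The resulting matrix $H_{x,y}$ is a convex combination of the four matrices, so it is $3D$-regular too.

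The quantity \eqref{eq:ratio} is the integral over $[0,1]^2$ of
$$\partial_x\partial_y\log Z(H_{x,y})=\Cov\Big(\sum_i\partial_xH_{x,y}(i,\pi(i)),\ \sum_i\partial_yH_{x,y}(i,\pi(i))\Big),$$
where the covariance is under $\Q_{H_{x,y}}$. All terms are bounded by $n^C$. By Lemma \ref{tails}, off an event of negligible probability only the first quarter of the rows contributes to the first sum, and only the last quarter to the second. Lemma \ref{decay}(b) completes the proof.
\end{proof}

\subsection{The mixing time and the MLE}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} Let $h_t$ be the density of the law of $\pi_t$ with respect to $\Q$, so that $h_{t+1}=Ph_t$ and $\Ent(h_0)\le n^C$. Apply the inequality $\Ent(h)\ge\Var(\sqrt h)$ under each measure $P(\pi,\cdot)$, and average over $\pi$. Since $0\le P\le I$, this gives
\begin{align}\label{eq:decay}
\Ent(h_t)-\Ent(h_{t+1})\ge\E h_t-\E(P\sqrt{h_t})^2\ge n^{-2}\cE(\sqrt{h_t}).
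\end{align}
It will be shown that, after $t_0\lesssim n^2/W$ initial steps,
\begin{align}\label{eq:goal}
\Ent(h_t)\lesssim W^{-1}\cE(\sqrt{h_t})+\delta_n.
\end{align}
By \eqref{eq:decay} and Pinsker's inequality, the total variation distance is then negligible at some time $t\lesssim n^2/W$.

If $n\le3N$, then (i) shows that Theorem \ref{lsi} applies with $\theta\lesssim1$, and \eqref{eq:goal} follows. Otherwise take the intervals $I_s$ with lengths in $[N,3N]$. For odd $s$ let $B_s:=I_{s-1}\cup I_s\cup I_{s+1}$, omitting intervals which do not exist. Write $\Ent_B$ for the entropy conditional on all rows outside $B$, and use primes for quantities under $\Q'$.

Let $g$ vanish outside $\Omega$, and set $h:=\E'[g^2\mid X_{\mathrm{odd}}]$. The chain rule and tensorization of entropy give
$$\Ent'(g^2)\le\sum_{s\text{ even}}\E'\Ent'_{I_s}(g^2)+\Ent'(h).$$
The expected conditional entropy of a function $\phi\ge0$ is the infimum of $\E[\phi\log(\phi/\psi)-\phi+\psi]$ over positive functions $\psi$ of the conditioning variables. The integrand is non negative, so this quantity is monotone in the underlying measure. Comparing with the product measure of Lemma \ref{product} and back therefore gives
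$$\Ent'(h)\le4\sum_{s\text{ odd}}\E'\Ent'\big(h\mid X_{s'},\ s'\ne s\text{ odd}\big)\le4\sum_{s\text{ odd}}\E'\Ent'_{B_s}(g^2).$$
The last step uses convexity of entropy, and the fact that the rows in $B_s$ are independent of the remaining rows given the other odd intervals. Also $\E'\Ent'_{I_s}\le\E'\Ent'_{B_{s+1}}$ for even $s$. Using monotonicity once more,
$$\Ent(g^2)=\Q(\Omega')\Ent'(g^2)-\E g^2\log\Q(\Omega')\le5\sum_{s\text{ odd}}\E\Ent_{B_s}(g^2)+\delta_n\E g^2.$$

Only values outside $B_s$ which extend to an element of $\Omega$ contribute to $\E\Ent_{B_s}(g^2)$. For these, the remaining columns lie within $D$ of $B_s$, and $N\le|B_s|\le9N$. By (i), Theorem \ref{lsi} applies to this submatrix with $\theta\lesssim1$. Every row lies in at most two of the $B_s$, so
$$\Ent(g^2)\lesssim W^{-1}\cE(g)+\delta_n\E g^2.$$

Take $g=\sqrt{h_t}\,1_\Omega$ with $t\ge t_0:=2\lceil\Lambda^4n^2/M_0\rceil$. By Lemma \ref{tails}, $\E[h_t1_{\Omega^c}]$ is negligible. Hence
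$$\Ent(h_t)\le\Ent(g^2)+\Ent(h_t1_{\Omega^c})\le\Ent(g^2)+\delta_n,\qquad \cE(g)\le2\cE(\sqrt{h_t})+\delta_n,$$
and \eqref{eq:goal} follows.

\smallskip
\emph{Lower bound.} Let $g:=1\{\pi(1)=1\}$ and $q:=\E g$. Every $\pi$ with $g=0$ has exactly one swap leading to $g=1$, and it is always accepted. So $\cE(g)=1-q$, and by reversibility $1-q=\E[g\sum_kc_{1k}]$.

Suppose $\pi(1)=1$. At most two rows $k$ have $\min(k,\pi(k))=1+t$, and for them (ii) gives $c_{1k}\le\exp(-\lfloor t/W\rfloor/K)$. Thus $1-q\le CWq$, and
$$\frac{\cE(g)}{\Var(g)}=\frac1q\le1+CW.$$
The relaxation time of $P$ is therefore at least $n^2/(1+CW)$. The lower bound follows from $\tmix\ge\max\{1,(t_{\mathrm{rel}}-1)\log2\}$ (\cite[Chapter 12]{LP}).

\smallskip
\emph{Part (b).} Run the chain from the identity for the $t\lesssim n^2/W$ steps found above. By Lemma \ref{tails} it stays in $\Omega$ throughout, except with negligible probability. On that event every proposal with $k-i>2D$ is rejected, so these proposals can be skipped. The number of proposals with $0<k-i\le2D$ is binomial with mean at most $2Dt/n\lesssim n$. They are independent and uniform, and can be drawn directly.
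\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Here $W=\lceil\beta^{-1/p}\rceil$, so $1\le\beta W^p\le C$. By the choice of the constant in the theorem, $N/n$ may be assumed smaller than any required power of $1/\Lambda$. Write $Z(\beta)$ for the normalizing constant.

\smallskip
\emph{The variance.} Summing over each row separately gives $Z(\beta/2)\le(CW)^n$. Restricting to permutations which preserve consecutive blocks of length $W$ gives $Z(\beta)\ge(W/C)^n$. So $\E e^{\beta T/2}\le C^n$, and $\E[\beta T]\le Cn$. Thus for a large fixed integer $R$, the expected number of rows with $|\pi(i)-i|>RW$ is at most $n/8$.

Choose at least $n/4$ disjoint pairs of rows of the form $\{i,i+3RW\}$. Condition on the unordered values of each pair, and on all other values. The orders within the pairs are then independent, and a pair contributes $\Gamma^2e^{-\Gamma}/(1+e^{-\Gamma})^2$ to the conditional variance of $\beta T$. If both of its displacements are at most $RW$, then $2\le\Gamma\le C$. On average at least $n/8$ pairs are of this kind, so $\beta^2\sigma^2\ge n/C$.

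\smallskip
\emph{The sufficient statistic.} For a set $I$ of rows, let $Y_I$ be the centered version of
$$\beta\sum_{i\in I}\min(|\pi(i)-i|,D)^p.$$
When $I$ is the set of all rows, $Y_I$ differs from $\beta(T-\E T)$ by a negligible amount in $L^4$. A swap changes $Y_I$ by $\lesssim1$, and only if it involves a row of $I$. Swaps of rows more than $2D$ apart have negligible weight. Hence
$$\cE(Y_I)\lesssim W|I|,\qquad \cE(Y_I^2)\lesssim W|I|\,\E Y_I^2+\delta_n.$$
Two applications of Lemma \ref{decay}(a) give $\E Y_I^4\lesssim|I|^2$.

Apply Lemma \ref{product} with even intervals of length $N$ and odd intervals of length of order $\sqrt{nN}$. The even intervals contain $O(\sqrt{nN})$ rows in total, so their contribution has $L^4$ norm $o(\sqrt n)$. The contributions of the odd intervals are independent up to a negligible error in total variation, and their fourth moments add up to $\lesssim n\sqrt{nN}$, which is $o(n^2)$. Lyapunov's theorem gives the first limit. The same estimates bound the fourth moment of $(T-\E T)/\sigma$, so its third moment tends to $0$.

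\smallskip
\emph{The MLE.} The argument above applies to every sequence of parameters in $[\beta/2,2\beta]$. Thus, uniformly on this interval,
$$\frac{d}{d\beta}\,\frac1{\sigma}=\frac{\E(T-\E T)^3}{2\sigma^3}\to0.$$
Since $\beta\sigma\to\infty$ and $\frac d{d\beta}\E_\beta T=-\sigma^2$, it follows that $\E_{\beta+x/\sigma}T=\E_\beta T-(x+o(1))\sigma$ for each fixed $x$. The MLE solves $\E_{\hat\beta}T=T(\pi)$, so $\sigma(\hat\beta-\beta)\le x$ exactly when $T\ge\E_{\beta+x/\sigma}T$. The second limit therefore follows from the first.
\end{proof}

\section{Appendix: Proof of Theorem \ref{bochner}}\label{appen:2}

Expand $\E(\cL g)^2$ as a sum over two pairs of rows, which are equal, disjoint, or share one row. Since $H$ is Monge, $c_{ik}=e^{-\Gamma}$ for an ascending pair, and $c_{ik}=1$ otherwise.

\smallskip
\emph{Equal pairs.} Grouping each permutation in which $i,k$ is ascending with its swap, these terms add up to
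$$\E\sum_{i<k}c_{ik}(1+c_{ik})\omega_{ik}^2=\E\sum_{i<k}\big[c_{ik}(1-c_{ik})+2c_{ik}^2\big]\omega_{ik}^2.$$
This accounts for the first sum in $\cS$, and for the diagonal terms in the expansion of $\sum_i\dv_i^2$.

\smallskip
\emph{Disjoint pairs.} The two swaps commute, and neither changes the rate of the other. The weight $\Q(\pi)c_{ik}c_{i'k'}$ is the same at the four permutations they generate. The four values of $\nabla_{ik}g\,\nabla_{i'k'}g$ add up to $(\nabla_{ik}\nabla_{i'k'}g)^2$. So these terms add up to $\cD$.

\smallskip
\emph{Pairs sharing a row.} Fix three rows and the values in all other rows. Relabel the remaining rows and columns as $1,2,3$, and set
$$a=e^{-\Gamma(1,2;1,2)},\quad b=e^{-\Gamma(1,2;2,3)},\quad c=e^{-\Gamma(2,3;1,2)},\quad d=e^{-\Gamma(2,3;2,3)},\quad w=abcd.$$
These numbers lie in $(0,1]$. Divide all probabilities by that of $123$. The permutations $123$, $213$, $132$, $312$, $231$, $321$ then have weights $1,a,d,abd,acd,w$. The nine swaps of ascending pairs have the following increments and rates.
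\begin{center}
\begin{tabular}{lc|lc|lc}
increment & rate & increment & rate & increment & rate\\ \hline
$x_1=g_{213}-g_{123}$ & $a$ & $y_1=g_{312}-g_{213}$ & $bd$ & $z_2=g_{231}-g_{132}$ & $ac$\\
$x_2=g_{132}-g_{123}$ & $d$ & $y_2=g_{231}-g_{213}$ & $cd$ & $v_1=g_{321}-g_{312}$ & $c$\\
$x_3=g_{321}-g_{123}$ & $w$ & $z_1=g_{312}-g_{132}$ & $ab$ & $v_2=g_{321}-g_{231}$ & $b$
\end{tabular}
\end{center}

Let $B$ be the sum, over these six permutations, of the terms of $\E(\cL g)^2$ which involve two different pairs among the three rows. Reading from the table,
\begin{align*}
\tfrac12B={}&ad\,x_1x_2+aw(x_1x_3+z_1z_2)+dw(x_2x_3+y_1y_2)\\
&+abd(y_1z_1-x_1y_1-x_2z_1)+acd(y_2z_2-x_1y_2-x_2z_2)+wR,
\end{align*}
where $R:=v_1(x_3-y_1-z_1)+v_2(x_3-y_2-z_2)+v_1v_2$. Put
$$\xi:=y_1-x_2=z_1-x_1,\qquad \eta:=y_2-x_2=z_2-x_1,\qquad \psi:=v_1-\eta=v_2-\xi,$$
so that $x_3-x_1-x_2=\psi+\xi+\eta$. The brackets multiplying $abd$ and $acd$ equal $\xi^2-x_1x_2$ and $\eta^2-x_1x_2$. Also set
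$$X:=(x_1+x_2-x_3)^2+(y_1-y_2)^2+(z_1-z_2)^2+v_1^2+v_2^2.$$
Then $2R=X+3\psi^2-2\xi^2-2\eta^2$, since both sides equal $6\psi^2+4\psi(\xi+\eta)+2(\xi^2+\eta^2-\xi\eta)$.

Substitute these identities and expand $X$. With $\Sigma$ denoting the sum of the squares of the nine increments, one obtains
\begin{align*}
B={}&2(abd-w)\xi^2+2(acd-w)\eta^2+3w\psi^2+w\Sigma+2ad(1-b)(1-c)x_1x_2\\
&-2w(1-a)(x_1x_3+z_1z_2)-2w(1-d)(x_2x_3+y_1y_2).
\end{align*}
The first three terms are non negative, and $0\le(1-b)(1-c)\le1-bc$. Therefore
\begin{align*}
B\ge{}&w\Sigma-2(ad-w)|x_1x_2|-2w(1-a)\big(|x_1x_3|+|z_1z_2|\big)-2w(1-d)\big(|x_2x_3|+|y_1y_2|\big)\\
={}&w\Big[(|x_1|+|x_2|-|x_3|)^2+(|y_1|-|y_2|)^2+(|z_1|-|z_2|)^2+v_1^2+v_2^2\Big]\\
&+\Big[2aw\big(|x_1x_3|+|z_1z_2|\big)+2dw\big(|x_2x_3|+|y_1y_2|\big)-2ad|x_1x_2|\Big].
\end{align*}
The first bracket, multiplied by $w$, is exactly the contribution of these six permutations to $\E[r\curl^2]$ for the three rows. The second is exactly their contribution to the cross terms of $\E\sum_i\dv_i^2$ which involve these three rows. Summing over the three rows and over the remaining values completes the proof. \qed

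\end{document}
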